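\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{pdfborder=0 0 0}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\GO}{\Omega}

\begin{document}
\title{On a three-point proof of the nonlocal geometric rigidity estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the nonlocal geometric rigidity estimate of Harutyunyan and Mikayelyan in bounded uniform domains, and of the accompanying Korn inequality, for all $1\le p<\infty$. Both follow by integrating the law of cosines over triangles with vertices in the domain. No compactness, linearization, Whitney covering or patching of local rotations is needed. The proof applies to every bounded open set with the measure density property, and it uses only two of the four original hypotheses on the kernel.
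\end{abstract}

\section{Introduction}

A rigidity estimate bounds the distance from a deformation to the rigid motions in terms of its elastic energy. In classical nonlinear elasticity the basic result of this kind is due to Friesecke, James and M\"uller. We recall it for comparison only.

\begin{theorem}[{\cite[Theorem~3.1]{FJM}}]
For each bounded Lipschitz domain $\GO\subset\R^n$, $n\ge2$, there is a constant $C$ with
\begin{equation}
\min_{R\in \mathrm{SO}(n)}\|\nabla u-R\|_{L^2(\GO)}\le C\|\mathrm{dist}(\nabla u,\mathrm{SO}(n))\|_{L^2(\GO)}
\qquad\text{for all } u\in W^{1,2}(\GO,\R^n).
\end{equation}
\end{theorem}

In peridynamics \cite{Silling}, strain is attached to pairs of points, called bonds. The nonlinear and the linear strain of the bond $(x,y)$ are
\begin{equation}
\omega u(x,y)=|u(y)-u(x)|-|y-x|,\qquad Eu(x,y)=(u(y)-u(x))\cdot\frac{y-x}{|y-x|},
\end{equation}
with $Eu(x,x)=0$. They vanish, respectively, on the isometries and on the infinitesimal rigid motions,
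\begin{equation}
\mathcal R=\{x\mapsto Rx+c:\ R\in \mathrm O(n),\ c\in\R^n\},\quad
\mathcal W=\{x\mapsto Wx+c:\ W^T=-W,\ c\in\R^n\}.
\end{equation}
The nonlocal geometric rigidity estimate (GRE) states that a weighted $L^p$ norm of $\omega u$ controls the distance from $u$ to $\mathcal R$ in the Gagliardo seminorm with the same weight. The nonlocal Korn's first inequality (KFI) is the same statement for $Eu$ and $\mathcal W$.

For the weight $|x-y|^{-n-sp}$ with $0<s<1<p<\infty$, the KFI was obtained in $C^1$ domains in \cite{HMMS} and in uniform domains in \cite{ADDLO}. Mengesha and Scott \cite{MS} treat Lipschitz domains, including $p=1,\infty$. Scott \cite{Scott} proved the GRE in Lipschitz domains. He derives an $L^p$ estimate on balls from a lemma of Kohn \cite{Kohn} and then combines the resulting local estimates over all scales.

Independently, Harutyunyan and Mikayelyan \cite{HM} proved the GRE and the KFI in bounded uniform domains, for general singular kernels and $1\le p<\infty$. These are the results we reprove. Their argument establishes an unweighted KFI on a cube by compactness, and deduces an unweighted GRE on a cube by a second compactness argument, truncation and linearization. It then invokes the companion paper \cite{H}. There the kernel is restored by telescoping along dyadic cubes, and a separate domain reduction theorem, which relies on the equivalence of full and truncated seminorms, leads from cubes to uniform domains.

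Our proof works on $\GO$ itself and involves a single isometry. By the law of cosines, a map that nearly preserves the three sides of a triangle nearly preserves the inner product of two of them. We integrate this fact twice. With one vertex fixed, it gives a formula for an isometry that is close to $u$ in $L^p(\GO)$. Integrated over thin triangles, it bounds the contribution of the short bonds to the seminorm by the energy plus half of the seminorm, and that half is absorbed.

Several ingredients have precedents. Recovering a configuration from its distances through inner products is classical \cite{YH}. For stability estimates of this type see \cite{John}, \cite[Proposition~3.13]{Kohn} and \cite{ATV,AJP}; Section~\ref{sub:unweighted} is an integral version of that idea. Explicit moment projections appear in the linear theory of \cite{MS}. The linear three-point identity is a form of the calculation in \cite[Proposition~1.2]{TM}. In \cite[Section~3.1]{HM} that calculation is averaged over a third point lying outside a slab, in order to obtain compactness, and we borrow this averaging. Trading a short increment for a small multiple of a long one is familiar from Marchaud's inequality. The measure density condition is known to characterize fractional Sobolev extension domains \cite{Zhou}. What we have not seen elsewhere is the use of a three-point inequality and absorption in place of the whole local-to-global theory, and the resulting extension of both estimates to sets with this density property.

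\section{Setting and statement of the main results}

Throughout, $n\ge2$, $1\le p<\infty$, and $\GO\subset\R^n$ is a nonempty bounded open set of diameter $D$.

\begin{definition}[Uniform domain]
The set $\GO$ is a uniform domain if, for some $C_0\ge1$, any $x,y\in\GO$ are joined in $\GO$ by a curve of length at most $C_0|x-y|$, each point $w$ of which cuts it into two arcs, the shorter having length at most $C_0\,\mathrm{dist}(w,\partial\GO)$.
\end{definition}

\noindent\textbf{The hypothesis on the domain.} We assume only that, for some $\theta>0$,
\begin{equation}
\label{D}
|\GO\cap B(x,t)|\ge\theta t^n\qquad\text{for all } x\in\GO,\ 0<t\le D. \tag{D}
\end{equation}
Every bounded uniform domain satisfies \eqref{D}. Indeed, join $x$ by a curve as above to a point $y\in\GO$ with $|x-y|\ge D/3$, and let $w$ be the point at arc length $t/6$ from $x$. Both arcs have length at least $t/6$, so $B(w,t/(6C_0))\subset\GO\cap B(x,t)$. Condition \eqref{D} also admits a slit disc and disconnected sets.

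\medskip
\noindent\textbf{The hypotheses on the kernel.} We assume that $\rho\colon(0,D]\to(0,\infty)$ is measurable and that, for all $0<\ell\le D$,
\begin{align}
\rho(D)&\le c_1\rho(\ell), \label{K1}\tag{K1}\\
\int_0^\ell t^{n+p-1}\rho(t)\,dt&\le c_3\,\ell^{n+p}\rho(\ell). \label{K2}\tag{K2}
\end{align}
The constants are named as in \cite{HM}. Condition \eqref{K1} is a special case of the quasi-monotonicity hypothesis (H1$'$) of that paper, and \eqref{K2} is its hypothesis (H3). Its doubling hypothesis (H2$'$) and tail hypothesis (H4) are not needed. The kernels $\rho(x-y)$ of \cite{HM} need not be radial, but by hypothesis (H1) there they are within a factor $c_1$ of a radial kernel, so they are covered as well.

For measurable $f\colon\GO^2\to\R$ and $v\colon\GO\to\R^n$ we write
\[
\|f\|_\rho^p=\int_\GO\int_\GO\rho(|x-y|)|f(x,y)|^p\,dxdy,\qquad
[v]_\rho^p=\int_\GO\int_\GO\rho(|x-y|)|v(x)-v(y)|^p\,dxdy.
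\]
By the preceding discussion, the next two statements contain Theorems~2.2 and~2.3 of \cite{HM}.

\begin{theorem}[Nonlocal GRE]
\label{thm:GRE}
Assume \eqref{D}, \eqref{K1} and \eqref{K2}. There is a constant $C=C(n,p,c_1,c_3,\GO)$ such that every $u\in L^1_{loc}(\GO,\R^n)$ satisfies
\begin{equation}
\inf_{r\in\mathcal R}\,[u-r]_\rho^p\le C\|\omega u\|_\rho^p .
\end{equation}
\end{theorem}

\begin{theorem}[Nonlocal KFI]
\label{thm:KFI}
Under the same hypotheses, there is a constant $C=C(n,p,c_1,c_3,\GO)$ such that every $u\in L^1_{loc}(\GO,\R^n)$ satisfies
\begin{equation}
\inf_{r\in\mathcal W}\,[u-r]_\rho^p\le C\|Eu\|_\rho^p .
\end{equation}
\end{theorem}

We prove the two together. In the \emph{nonlinear case} we put $e=\omega u$, and a \emph{motion} is an element of $\mathcal R$. In the \emph{linear case} we put $e=Eu$, and a motion is an element of $\mathcal W$. Neither case relies on the other. Replacing $\GO$, $u$, $\rho$ by $\GO/D$, $u(D\,\cdot)/D$, $\rho(D\,\cdot)/\rho(D)$, which preserves $\theta$, $c_1$ and $c_3$, we assume from now on that
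\[
D=1,\qquad\rho(1)=1.
\]
The proof splits into the following two inequalities.

\begin{theorem}[Absorption of short bonds]
\label{thm:absorb}
Assume \eqref{D} and \eqref{K2}. For every $u\in L^1_{loc}(\GO,\R^n)$ and every motion $r$,
\begin{equation}
\label{absorb}
[u-r]_\rho^p\le C(n,p,\theta,c_3)\left(\|e\|_\rho^p+\|u-r\|_{L^p(\GO)}^p\right).
\end{equation}
\end{theorem}

\begin{theorem}[Unweighted rigidity]
\label{thm:unweighted}
For every $u\in L^1_{loc}(\GO,\R^n)$ there is a motion $r$ with
\begin{equation}
\label{unweighted}
\|u-r\|_{L^p(\GO)}\le C(n,p,\GO)\,\|e\|_{L^p(\GO^2)}.
\end{equation}
\end{theorem}

Condition \eqref{K1} gives $\|e\|^p_{L^p(\GO^2)}\le c_1\|e\|_\rho^p$. Hence Theorems~\ref{thm:GRE} and~\ref{thm:KFI} follow on inserting \eqref{unweighted} into \eqref{absorb}.

\section{Proof of the two inequalities}

\subsection{The law of cosines}

Fix an everywhere finite Borel representative of $u$. For $x,y,z\in\GO$ let
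\[
a=y-x,\qquad b=z-x,\qquad \Delta=\Delta(x,y,z)=|e(x,y)|+|e(x,z)|+|e(y,z)|.
\]
In the nonlinear case, let $U_x(y)$ be the deformed bond rescaled to its original length. That is, $U_x(y)$ has the direction of $u(y)-u(x)$ (a fixed direction if $u(y)=u(x)$), and
\begin{equation}
\label{U}
|U_x(y)|=|y-x|,\qquad\text{so that}\qquad |U_x(y)-(u(y)-u(x))|=|e(x,y)|.
\end{equation}
This rescaling keeps all errors linear in $e$, however large the strain. In the linear case let $U_x(y)=u(y)-u(x)$. With $a'=U_x(y)$ and $b'=U_x(z)$, define
\begin{equation}
\label{G}
G=G(x,y,z)=
\begin{cases}
a'\cdot b'-a\cdot b&\text{in the nonlinear case},\\
a'\cdot b+a\cdot b'&\text{in the linear case}.
\end{cases}
\end{equation}

\begin{lemma}
\label{lem:cos}
In both cases $|G|\le(|a|+|b|)\Delta$.
\end{lemma}

\begin{proof}
In the nonlinear case $|a'|=|a|$ and $|b'|=|b|$, so
\[
2G=\bigl(|a-b|+|a'-b'|\bigr)\bigl(|a-b|-|a'-b'|\bigr).
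\]
The first factor is at most $2(|a|+|b|)$. The second has modulus at most $\Delta$, because $|u(y)-u(z)|$ differs from $|a-b|$ by $|e(y,z)|$ and, by \eqref{U}, from $|a'-b'|$ by at most $|e(x,y)|+|e(x,z)|$. In the linear case the claim follows from
\[
G=a'\cdot a+b'\cdot b-(a'-b')\cdot(a-b)=|a|\,e(x,y)+|b|\,e(x,z)-|a-b|\,e(y,z).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unweighted}}
\label{sub:unweighted}

\begin{proof}
We may assume that $\varepsilon=\|e\|_{L^p(\GO^2)}$ is finite. Since $\|\Delta\|_{L^p(\GO^3)}\le3|\GO|^{1/p}\varepsilon$, we can fix $x\in\GO$ with $\|\Delta(x,\cdot,\cdot)\|_{L^p(\GO^2)}\le3\varepsilon$. Write $U=U_x$. By Lemma~\ref{lem:cos} and the bound $|e(x,y)|\le\Delta$,
\begin{equation}
\label{good}
\|G(x,\cdot,\cdot)\|_{L^p(\GO^2)}+\|e(x,\cdot)\|_{L^p(\GO)}\le C\varepsilon .
\end{equation}

Take a ball $B$, depending only on $\GO$, with $\overline B\subset\GO$, and place the origin at its centre. With $\kappa=(\int_Bz_1^2\,dz)^{-1}$ and $\xi\otimes\zeta=\xi\zeta^T$, symmetry gives
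\begin{equation}
\label{moment}
\kappa\int_B(z-x)\otimes z\,dz=I.
\end{equation}
Define the first moments
\[
A=\kappa\int_BU(z)\otimes z\,dz,\qquad
g(y)=\kappa\int_BG(x,y,z)\,z\,dz,\qquad
H=\kappa\int_Bg(y)\otimes y\,dy.
\]
We use the operator norm for matrices. H\"older's inequality and \eqref{good} give
\begin{equation}
\label{gH}
\|g\|_{L^p(\GO)}+|H|\le C\varepsilon .
\end{equation}

In the nonlinear case, \eqref{G} and \eqref{moment} yield
\[
g(y)=A^TU(y)-(y-x),\qquad H=A^TA-I.
\]
Let $A=RS$ be a polar decomposition, with $R\in\mathrm O(n)$ and $S$ symmetric and positive semidefinite. Since $|\lambda-1|\le|\lambda^2-1|$ for $\lambda\ge0$, we have
\[
|A-R|=|S-I|\le|S^2-I|=|H|.
\]
Now $R^TU(y)-(y-x)=g(y)+(R-A)^TU(y)$ and $|U(y)|\le1$. Together with \eqref{U}, this shows that
\begin{equation}
\label{final1}
|u(y)-u(x)-R(y-x)|\le|e(x,y)|+|g(y)|+|H|\qquad\text{for all } y\in\GO .
\end{equation}

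In the linear case, \eqref{G} and \eqref{moment} yield $g(y)=U(y)+A^T(y-x)$ and $H=A+A^T$. Thus the skew-symmetric matrix $W=\frac12(A-A^T)$ satisfies
\begin{equation}
\label{final2}
u(y)-u(x)-W(y-x)=g(y)-\tfrac12H(y-x).
\end{equation}
By \eqref{good} and \eqref{gH}, the right-hand sides of \eqref{final1} and \eqref{final2}, as functions of $y$, have $L^p(\GO)$ norm at most $C\varepsilon$. This is \eqref{unweighted}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:absorb}}

Condition \eqref{D} is used only in the next lemma. At each scale, the bonds issuing from $x$ detect a fixed fraction of any vector, and these fractions add up.

\begin{lemma}
\label{lem:dir}
For every $N>0$ there is $K=K(n,p,\theta,N)>2$ such that, for all $x\in\GO$, $\xi\in\R^n$ and $0<h\le1/K$,
\begin{equation}
\int_{\{z\in\GO:\ 2h\le|z-x|\le Kh\}}\frac{|\xi\cdot(z-x)|^p}{|z-x|^{n+p}}\,dz\ge N|\xi|^p .
\end{equation}
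\end{lemma}

\begin{proof}
Let $|\xi|=1$ and $\delta=2^{-n-1}\theta$. Since $\theta\le2^n$, we have $\delta\le1/2$. For $0<t\le1$, the slab $|\xi\cdot(z-x)|<\delta t$ meets $B(x,t)$ in a set of measure at most $2^n\delta t^n=\theta t^n/2$. By \eqref{D}, the set
\[
Z_t=\{z\in\GO\cap B(x,t):\ |\xi\cdot(z-x)|\ge\delta t\}
\]
therefore has measure at least $\theta t^n/2$. On $Z_t$ we have $\delta t\le|z-x|<t$, and the integrand is at least $\delta^pt^{-n}$. Put $m=\lceil 2N/(\theta\delta^p)\rceil$ and $K=2\delta^{-m}$. The sets $Z_t$ with $t=2h\delta^{-j}$, $j=1,\dots,m$, are disjoint subsets of the region of integration, and each contributes at least $\theta\delta^p/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:absorb}]
In the nonlinear case we replace $u$ by $r^{-1}\circ u$ and $r$ by the identity. In the linear case we replace $u$ by $u-r$ and $r$ by $0$. No term of \eqref{absorb} changes. Put $v=u-r$; we may assume $v\in L^p(\GO,\R^n)$.

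Let $\sigma$ be the area of the unit sphere and $M=\sigma c_3$. In polar coordinates, \eqref{K2} reads
\begin{equation}
\label{K2'}
\int_{|a|\le\ell}|a|^p\rho(|a|)\,da\le M\ell^{n+p}\rho(\ell),\qquad0<\ell\le1.
\end{equation}
Taking $\ell=1$, we see that for every $\eta>0$
\begin{equation}
\label{J}
J_\eta:=\iint_{\{(x,y)\in\GO^2:\ |y-x|>\eta\}}\rho(|y-x|)|v(y)-v(x)|^p\,dxdy\le2^pM\eta^{-p}\|v\|_{L^p(\GO)}^p<\infty .
\end{equation}
Let $K$ be given by Lemma~\ref{lem:dir} with $N=2^pM$. Fix $0<\eta<1/K$ and, still writing $a=y-x$ and $b=z-x$, consider the triangles
\[
T=\{(x,y,z)\in\GO^3:\ \eta<|a|\le1/K,\quad2|a|\le|b|\le K|a|\}.
\]

We claim that on $T$
\begin{equation}
\label{three}
|(v(y)-v(x))\cdot b|\le|a|\bigl(|v(z)-v(x)|+3K\Delta\bigr).
\end{equation}
In the nonlinear case, write $G=(a'-a)\cdot b+a'\cdot(b'-b)$. By \eqref{U}, $|a'|=|a|$, the vector $a'-a$ is at distance $|e(x,y)|$ from $v(y)-v(x)$, and $b'-b$ is at distance $|e(x,z)|$ from $v(z)-v(x)$. Hence
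\[
|(v(y)-v(x))\cdot b|\le|a||v(z)-v(x)|+|G|+|b||e(x,y)|+|a||e(x,z)|.
\]
In the linear case the same bound is immediate from \eqref{G}. By Lemma~\ref{lem:cos}, the last three terms add up to at most $3|b|\Delta\le3K|a|\Delta$, which proves \eqref{three}.

Raise \eqref{three} to the power $p$, multiply by $\rho(|a|)|b|^{-n-p}$, and integrate over $T$. On the left, integrate first in $z$ and apply Lemma~\ref{lem:dir} with $h=|a|$ and $\xi=v(y)-v(x)$. This gives
\begin{equation}
\label{main}
N(J_\eta-J_{1/K})\le2^{p-1}\int_{\GO^3}w\,\bigl(|v(z)-v(x)|^p+(3K)^p\Delta^p\bigr)\,dxdydz,
\end{equation}
where $w=|a|^p\rho(|a|)|b|^{-n-p}$ on $T$ and $w=0$ elsewhere. Integrating $w$ in any one vertex leaves at most a multiple of the kernel of the opposite side:
\begin{equation}
\label{marginals}
\begin{gathered}
\int_\GO w\,dy\le M\rho(|z-x|),\qquad
\int_\GO w\,dx\le2^{n+p}M\rho(|z-y|),\\
\int_\GO w\,dz\le\sigma\rho(|y-x|).
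\end{gathered}
\end{equation}
The first bound is \eqref{K2'} with $\ell=|b|$. The second is \eqref{K2'} with $\ell=|z-y|$, since $|a|\le|z-y|\le2|b|$ on $T$. The third follows from $\int_{|b|\ge|a|}|b|^{-n-p}\,db=\sigma|a|^{-p}/p$.

Moreover, $|z-x|>\eta$ on $T$, and $\Delta^p\le3^{p-1}(|e(x,y)|^p+|e(x,z)|^p+|e(y,z)|^p)$. Dividing \eqref{main} by $N=2^pM$ and using \eqref{marginals}, we obtain
\[
J_\eta-J_{1/K}\le\tfrac12J_\eta+C\|e\|_\rho^p,\qquad C=C(n,p,\theta,c_3).
\]
Since $J_\eta$ is finite, it follows that $J_\eta\le2J_{1/K}+2C\|e\|_\rho^p$. As $\eta\to0$, the left-hand side increases to $[v]_\rho^p$, while $J_{1/K}\le2^pMK^p\|v\|_{L^p(\GO)}^p$ by \eqref{J}. This proves \eqref{absorb}, and with it Theorems~\ref{thm:GRE} and~\ref{thm:KFI}.
\end{proof}

\begin{remark}
Two refinements that lie outside the statements of \cite{HM} are not recovered here. First, our constant is computable but grows exponentially in $c_3$. For $\rho(t)=t^{-n-sp}$, much better behaviour as $s\to1$ is obtained on cubes in \cite{H} and for the KFI in \cite{MS}. Second, the result of \cite{Scott} for Lipschitz domains allows kernels that vanish beyond a small horizon, which \eqref{K1} excludes.
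\end{remark}

\end{document}
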